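\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{\Large On the Sumner-Las Vergnas Theorem for Higher Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
By a classical theorem of Sumner and Las Vergnas, every connected claw-free graph of even order has a perfect matching.
We show that, for every $k$, every $k$-connected claw-free graph of order $n$
contains $\lfloor n/(k+1)\rfloor$ disjoint connected subgraphs of order $k+1$.
The cases $k\in\{3,4,5\}$ are new, and, for $k\neq 5$, the subgraphs can be chosen to be paths.
In particular, every $3$-connected claw-free graph whose order is a multiple of $4$ has a $P_4$-factor,
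and every $4$-connected claw-free graph whose order is a multiple of $5$ has a $P_5$-factor.
\end{abstract}

{\small
\begin{tabular}{lp{12.5cm}}
\textbf{Keywords:} & claw-free graph; path factor; path packing; connected partition; closure\\
\textbf{MSC2020:} & 05C70, 05C38
\end{tabular}
}

\section{Introduction}

Sumner \cite{s} and Las Vergnas \cite{lv} proved that every connected claw-free graph of even order has a perfect matching.
Kaneko, Kelmans, and Nishimura \cite{kkn} showed that every $2$-connected claw-free graph of order $n$
contains $\lfloor n/3\rfloor$ disjoint paths of order $3$.
This paper concerns the question whether each further unit of connectivity allows one more vertex in each path.

Graphs are finite and simple, while multigraphs may have loops and parallel edges.
A graph is {\it claw-free} if it has no induced $K_{1,3}$.
The {\it net} is a triangle with a pendant edge at each vertex.
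For a graph $G$, let $n(G)$ be its order, and let $\nu_s(G)$ be the maximum number of disjoint, not necessarily induced, paths of order $s$ in $G$.
Disjoint paths of order $s$ that cover all vertices form a {\it $P_s$-factor}.
The question is whether
\begin{equation}\label{emain}
\nu_{k+1}(G)=\left\lfloor\frac{n(G)}{k+1}\right\rfloor\quad\mbox{for every $k$-connected claw-free graph $G$.}
\end{equation}
To our recollection, the existence of a $P_4$-factor in the case $k=3$ was conjectured by Kelmans \cite{k},
and the statement for general $k$ has been attributed to Sumner.
We were not able to confirm these two attributions.

The results above give (\ref{emain}) for $k\leq 2$.
It also holds for $k\geq 6$, because Kaiser and Vr\'ana \cite{kv} proved that
$5$-connected claw-free graphs of minimum degree at least $6$ are hamiltonian.
For $k\in\{4,5\}$, it would follow from the open conjecture of Matthews and Sumner \cite{ms}
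that $4$-connected claw-free graphs are hamiltonian.
No such route exists for $k=3$.
If the vertices of a $3$-connected cubic graph without a spanning path are replaced by triangles,
then the result is $3$-connected and claw-free, and still has no spanning path.

The closest earlier work on the remaining values is due to J\"unger, Reinelt, and Pulleyblank \cite{jrp}.
They showed that the edges of a $k$-edge-connected graph can be partitioned into connected subgraphs with $k+1$ edges and at most one smaller one,
and that, for $k\geq 4$, any other size may replace $k+1$.
For $k\in\{3,4\}$, this gives (\ref{emain}) for line graphs of $k$-edge-connected graphs.
It does not cover all $k$-connected line graphs, whose root graphs may have vertices of degree less than $k$.
For $3$- and $4$-connected claw-free graphs, Kelmans \cite{k} obtained many refinements of the result on paths of order $3$.

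Our main result is the following.

\begin{theorem}\label{tmain}
For every positive integer $k$, every $k$-connected claw-free graph $G$
contains $\left\lfloor\frac{n(G)}{k+1}\right\rfloor$ disjoint connected subgraphs of order $k+1$.
\end{theorem}
A connected claw-free graph without an induced net has a spanning path \cite{dgj}, and the net has order $6$.
Together with \cite{kv}, Theorem \ref{tmain} therefore has the following consequence.

\begin{corollary}\label{cmain}
Statement (\ref{emain}) holds for every positive integer $k$ distinct from $5$.
\end{corollary}
For $k=5$, each of the subgraphs in Theorem \ref{tmain} can be chosen to be a path or a net. We do not prove (\ref{emain}) in this case.

For $k=3$, the connectivity cannot be lowered.
Replace every edge of a $2$-edge-connected cubic graph of order $p$ by a path with three edges,
and let $G$ be the line graph of the resulting graph. Then $G$ is $2$-connected and claw-free.
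Every connected set of four edges contains two of the three edges at one of the $p$ original vertices,
and, hence, $\nu_4(G)\leq p=\frac{2}{9}n(G)$.

Throughout, let $s=k+1$.
A set of vertices of a graph is {\it connected} if it induces a connected subgraph,
and {\it tileable} if it can be partitioned into connected sets of order $s$.
A set containing a vertex $e$ is {\it $e$-tileable} if it can be partitioned into a tileable set
and a connected set of order at most $s$ that contains $e$.
A set is {\it cyclic} if it induces a hamiltonian graph or is a clique of order at most $2$.
The next lemma explains the relation between $k$ and $s$: a cycle can take up any $k$ neighboring vertices.

\begin{lemma}\label{lcut}
Let $F$ and $R$ be disjoint sets of vertices of a graph such that $F$ is cyclic and every vertex in $R$ has a neighbor in $F$.
Let $r$ be a non-negative integer such that $s$ divides $|F|+|R|+r$, and $|R|+r\leq k$.
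Then $F\cup R$ is $e$-tileable for every $e$ in $F$, and it is tileable if $r=0$.
\end{lemma}
{\it Proof:} First, let $r=0$. Assign every vertex in $R$ to a neighbor in $F$.
List the vertices of $F$ in their cyclic order, each one followed by the vertices assigned to it.
Since $|R|<s$, some residue class of positions modulo $s$ contains no vertex of $R$.
Start a new part at every position in this class.
Every part consists of consecutive vertices of $F$ and the vertices assigned to them, and is therefore connected.

For $r>0$, add to $R$ exactly $r$ new vertices adjacent only to $e$, apply the first case, and remove the new vertices again. $\Box$

\medskip

\noindent Sections \ref{sclosure} and \ref{strails} provide cyclic sets that have $k$ suitable neighbors.
In Section \ref{sproof}, we split off such sets one at a time, and use these neighbors to correct the order modulo $s$.
This induction is similar in spirit to Seymour's proof of the $6$-flow theorem \cite{se}.

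\section{The closure and its trails}\label{sclosure}

The {\it completion} of a graph at a vertex $x$ arises by turning the neighborhood of $x$ into a clique.

\begin{theorem}[Ryj\'a\v{c}ek \cite{r}]\label{tclosure}
If $x$ is a vertex with a connected neighborhood in a claw-free graph $G$,
then the completion of $G$ at $x$ is claw-free, and it is hamiltonian if and only if $G$ is.
Repeating such completions as long as they add edges results in the line graph of a triangle-free graph.
\end{theorem}
Let $k\in\{3,4,5\}$, and let $G$ be a $k$-connected claw-free graph.
Let $G=G_0,G_1,\ldots,G_m$ be a sequence of completions as in Theorem \ref{tclosure},
where $G_m$ is the line graph of the connected triangle-free graph $H_0$.
Let the multigraph $H$ arise from $H_0$ by removing every vertex of degree $1$ and turning its edge into a loop at the other end.
We identify $V(G)$ with $E(H)$.
The words connected, cyclic, and tileable, when used for sets of edges of $H$, always refer to $G$.

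Every vertex of $H$ is incident with at least two edges, and two edges share at most one end.
A vertex at which a completion is performed becomes simplicial, and stays simplicial in all later graphs.
Since $H_0$ is triangle-free, the simplicial vertices of $G_m$ are loops of $H$.
Hence, every completion is performed at a loop, and only joins edges of $H$ that are incident with the end of that loop.

For $U\subseteq V(H)$, let $I(U)$ be the set of edges, including loops, that have all their ends in $U$,
and let $\delta(U)$ be the set of edges between $U$ and $V(H)\setminus U$.
Trails in $H$ use no loops, and a single vertex counts as a closed trail.
The following lemma is a local form of the correspondence of Harary and Nash-Williams \cite{hn} between closed trails and cycles in line graphs.

\begin{lemma}\label{lclosure}
Let $T$ be a trail in $H$ with vertex set $U$, and let $I(U)\subseteq F\subseteq I(U)\cup\delta(U)$.
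\begin{enumerate}[(i)]
\item If $T$ is closed, then $F$ is cyclic.
\item If $e$ and $e'$ are distinct edges in $F\cap\delta(U)$ that are incident with the first and the last vertex of $T$, respectively,
then $G[F]$ has a spanning path from $e$ to $e'$.
\end{enumerate}
Furthermore, the edges at a vertex of $H$ without loops form a clique of $G$.
\end{lemma}
{\it Proof:} The last statement holds because no completion joins two such edges.

Let $f=vw$ be an edge of $H$ that is not a loop. We claim that
\begin{equation}\label{eclique}
\mbox{the neighbors of $f$ in $G_i$ that are incident with $v$ form a clique of $G_i$.}
\end{equation}
In $G_m$, the vertex $f$ has a neighbor incident with $w$.
A completion gives $f$ such a neighbor only if $f$ is already adjacent to a loop at $w$.
Hence, $f$ has such a neighbor $g$ in $G_0$.
Since $H_0$ is triangle-free, $g$ is adjacent to no edge at $v$ other than $f$.
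As $G_i$ is claw-free, (\ref{eclique}) follows.

Let $G_i^*$ be the graph on $F$ in which two edges are adjacent if they are adjacent in $G_i$ and their common end lies in $U$.
By (\ref{eclique}), no edge other than a loop is the center of a claw in $G_i^*$.
The neighborhood of a loop in $G_i^*$ induces the same graph in $G_i^*$ and in $G_i$.
Thus $G_i^*$ is claw-free.

Let $G_{i+1}$ be the completion of $G_i$ at the loop $x$.
If the end of $x$ is not in $U$, then $G_{i+1}^*=G_i^*$.
Otherwise, $G_{i+1}^*$ is the completion of $G_i^*$ at $x$.
In this case, the neighbors of $x$ in $G_i$ outside of $F$ are not loops,
and, by (\ref{eclique}), they are simplicial within the neighborhood of $x$.
Removing simplicial vertices does not disconnect a graph.
So the neighborhood of $x$ in $G_i^*$ is connected or empty.
By Theorem \ref{tclosure}, the graph $G_0^*$ is hamiltonian if $G_m^*$ is.

If $T$ is closed and $|F|\geq 3$, then we obtain a spanning cycle of $G_m^*$ by listing the edges of $T$ in order,
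and inserting every other edge of $F$ at a visit of $T$ to one of its ends.
If $T$ is closed and $|F|\leq 2$, then $G_0^*=G_m^*$ is complete. This proves (i).

For (ii), add to every $G_i^*$ a new vertex adjacent exactly to $e$ and $e'$.
By (\ref{eclique}), both $e$ and $e'$ are simplicial in $G_i^*$, so the new graphs are claw-free.
They are related by the same completions, and following $T$ shows that the last one is hamiltonian.
Hence, so is the first one, which proves (ii). $\Box$

\section{Closed trails reaching prescribed terminals}\label{strails}

In this section, $J$ is a $2$-edge-connected multigraph without loops, possibly a single vertex.
For $Z\subseteq V(J)$, let $d(Z)$ be the number of edges of $J$ leaving $Z$.
We call $Z$ a {\it segment} if $d(Z)=2$.
A segment $Z$ induces a connected subgraph.
By Menger's theorem, its two leaving edges are joined by a trail within $Z$ through any prescribed vertex of $Z$.

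The first lemma is an edge version of the description, due to Watkins and Mesner \cite{wm}, of three vertices that lie on no cycle.
We include a proof of the form we need.

\begin{lemma}\label{lthree}
For any vertices $v_1$, $v_2$, and $v_3$ of $J$, there is a closed trail $T$ through $v_1$ and $v_2$
such that $v_3$ lies on $T$ or in a component of $J-V(T)$ that is a segment.
\end{lemma}
{\it Proof:} Call a closed trail {\it good} if it contains $v_1$ and $v_2$. Good trails exist by Menger's theorem.
A good trail $T$ consists of two trails between $v_1$ and $v_2$, its {\it halves}.
Suppose that two edge-disjoint paths from a vertex outside of $T$ to $V(T)$ end on the same half.
Replacing the piece of this half between their ends by the two paths yields a good trail that contains both paths and the other half.
Among any three edge-disjoint paths from a vertex to $V(T)$, two can be used in this way.

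We may assume that no good trail contains $v_3$.
By Menger's theorem, some segment contains $v_3$ but neither $v_1$ nor $v_2$.
Let $Z$ be a maximal such segment, and let $a$ and $a'$ be the ends outside of $Z$ of its two leaving edges.
No good trail meets $Z$, since it could be rerouted within $Z$ through $v_3$.

No segment $S$ avoiding $v_1$ and $v_2$ contains $a$ or $a'$.
Otherwise, $S$ and $Z$ intersect or are joined by an edge. In both cases $d(S\cup Z)\leq d(S)+d(Z)-2=2$, contradicting the choice of $Z$.
Hence, if $a$ or $a'$ does not lie on a good trail, then it is joined to that trail by three edge-disjoint paths.
In particular, some good trail $T$ contains $a'$.

Suppose that $a$ is not on $T$. Two of three edge-disjoint paths from $a$ to $V(T)$ avoid $Z$.
If one of these two ended on a half containing $a'$, then, together with a path from $a$ through $Z$ to $a'$, it would yield a good trail meeting $Z$.
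So both end on a half that avoids $a'$, and we obtain a good trail containing $a$ and $a'$.
Removing the vertices of a good trail that contains $a$ and $a'$ leaves $Z$ as a component. $\Box$

\medskip

\noindent We also need two extensions of the nine point theorem of Holton, McKay, Plummer, and Thomassen \cite{hmpt}.
Both rest on results of Bau and Holton for cubic graphs.

\begin{theorem}\label{tpoints}
Let $A$ be a set of vertices of a $3$-edge-connected multigraph $M$.
\begin{enumerate}[(i)]
\item {\rm (Liu et al.~\cite{lrvxy})} If $|A|\leq 7$ and $e$ is an edge of $M$, then some closed trail contains $A$ and $e$.
\item {\rm (Chen et al.~\cite{clllm})} If $|A|\leq 12$, then some closed trail contains $A$,
or $V(M)$ has a partition into ten connected parts, each meeting $A$, whose contraction yields the Petersen graph.
\end{enumerate}
\end{theorem}
Here, contracting a part deletes the edges inside it and keeps all other edges.

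Let $k\in\{3,4,5\}$, and let $h=\lceil k/2\rceil$.
Suppose that we are given a finite set of {\it terminals}, each of which has a vertex of $J$ as its {\it foot}.
Let $t(Z)$ be the number of terminals whose foot lies in $Z$.
A segment $Z$ is {\it heavy} if $t(Z)\geq h$, and {\it light} otherwise.
A closed trail $T$ {\it reaches} a terminal if its foot lies on $T$ or in a component of $J-V(T)$ that is a light segment.
We consider the condition
\begin{equation}\label{ecut}
d(Z)+t(Z)\geq k.
\end{equation}

\begin{lemma}\label{lreach}
Let $J$, $k$, $h$, and the terminals be as above.
\begin{enumerate}[(i)]
\item Let $b$ be a vertex of $J$. If there are at least $h$ terminals, and (\ref{ecut}) holds for every set $Z$ that avoids $b$ and spans an edge,
then some closed trail through $b$ reaches $h$ terminals. For $k=3$, it can be chosen to contain the foot of one of them.
\item If there are at least $k$ terminals, and (\ref{ecut}) holds for every set $Z$ that spans an edge,
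then some closed trail reaches $k$ terminals.
\end{enumerate}
\end{lemma}
{\it Proof:} Both statements are trivial if $J$ is eulerian.
For $k\geq 4$, a light segment violates (\ref{ecut}).
So, for $k\geq 4$, every light segment in (ii), and every light segment avoiding $b$ in (i), is a single vertex.

Call $J$ {\it reduced} if it is not eulerian, and, for every segment $Z$, either $Z$ or its complement is a single vertex.
In this case, no two vertices of degree $2$ are adjacent, and suppressing them yields a $3$-edge-connected multigraph $M$.
The {\it anchors} of a terminal are the neighbors of its foot if the foot has degree $2$, and the foot itself otherwise.
A closed trail in $M$ that contains the anchors of a terminal corresponds to a closed trail in $J$
that contains the foot or leaves it as a component consisting of one vertex of degree $2$.

\medskip

\noindent (i) Let $Z_0$ be a minimal heavy segment avoiding $b$, and let $Z_0=V(J)$ if there is none.

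First, let $k\leq 4$, that is, $h=2$. Apply Lemma \ref{lthree} to $b$ and the feet of two terminals with feet in $Z_0$.
We may assume that the second foot lies in a segment $Z$ that is a component of $J-V(T)$.
The trail $T$ meets $Z_0$ and uses all edges leaving $Z_0$.
Hence, $Z$ is a proper subset of $Z_0$, and is light by the choice of $Z_0$.

Next, let $k=5$. If $Z_0\neq V(J)$, then we contract $V(J)\setminus Z_0$ to one vertex of degree $2$, again called $b$,
and discard the terminals with feet outside of $Z_0$.
A closed trail as desired in the contracted multigraph uses both edges at $b$, because $Z_0$ is heavy,
and it extends to a closed trail as desired in $J$.
So we may assume that every segment avoiding $b$, except possibly $V(J)\setminus\{b\}$, is light, and that $J$ is not eulerian.
Then $J$ is reduced, and every vertex of degree $2$ other than $b$ forms a light segment.
Now, apply Theorem \ref{tpoints}(i) to the at most six anchors of three terminals,
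and to an edge of $M$ that is incident with $b$ or arose by suppressing $b$.

\medskip

\noindent (ii) Suppose that some segment and its complement are both heavy.
Contract either one of them to a vertex $b$, discard its terminals, and apply (i).
The two resulting trails use both edges between the two segments, and combine to a closed trail that reaches $2h\geq k$ terminals.
Hence, we may assume that, for every segment, the segment or its complement is light.

For $k=3$, apply Lemma \ref{lthree} to the feet of three terminals.
If it produces a segment, then the complement of this segment is heavy, and so the segment is light.

For $k\geq 4$, we may assume that $J$ is reduced, and then every vertex of degree $2$ forms a light segment.
Call a set of $k$ terminals {\it bad} if no closed trail in $M$ contains all its anchors. It suffices to find a set that is not bad.
If a set is bad, then Theorem \ref{tpoints}(ii) implies that $k=5$, and that the set has ten distinct anchors,
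one in each of ten parts whose contraction yields the Petersen graph.
By Menger's theorem, every anchor is joined within its part by three edge-disjoint paths to the three edges leaving that part.
So the edges of the Petersen graph correspond to edge-disjoint paths between the anchors.
It follows that every edge cut of $M$ with at least two anchors of a bad set on either side has at least four edges.

Consider a bad set, one of its ten parts $Q$, and the terminal $x$ in this set that has an anchor in $Q$.
Let $Z$ consist of $Q$, the vertices of degree $2$ in $J$ that have all their neighbors in $Q$, and the foot of $x$.
Since $d(Z)=3$, condition (\ref{ecut}) yields a second terminal $x'$ with foot in $Z$.
It has an anchor in $Q$, so it is not in the bad set.
Replace a terminal other than $x$ by $x'$.
If the new set were bad, then its ten anchors would be distinct, and exactly three of them would lie in $Q$.
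This is impossible, because only three edges leave $Q$. $\Box$

\section{Connected partitions for $k\in\{3,4,5\}$}\label{sproof}

Let $k$, $G$, and $H$ be as in Section \ref{sclosure}, and let $h=\lceil k/2\rceil$.
Since every vertex of $H$ is incident with at least two edges, $H$ contains a loop or a cycle.
Let $W$ be the vertex set of a fixed loop or cycle.
For $Z\subseteq V(H)\setminus W$, the set $\delta(Z)$ separates $I(Z)$ from the non-empty set $I(W)$ in $G$. Hence,
\begin{equation}\label{econn}
|\delta(Z)|\geq k\quad\mbox{for every $Z\subseteq V(H)\setminus W$ with $I(Z)\neq\emptyset$.}
\end{equation}

Let $Y\subseteq V(H)\setminus W$ be such that $H[Y]$ is connected, and let $T$ be a closed trail in $H[Y]$.
For an edge $x$ in $\delta(Y)$ with no end on $T$, let $Z_x$ be the vertex set of the component of $H[Y]-V(T)$ that contains an end of $x$.
An edge $x$ in $\delta(Y)$ is {\it near} $T$ if
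\begin{itemize}
\item $x$ has an end on $T$, or
\item $Z_x$ is a single vertex without loops, or
\item $k=3$, and $\delta(Z_x)$ consists of $x$ and two edges that have an end on $T$.
\end{itemize}
We call $Y$ a {\it bunch} if $H[Y]$ arises from a $2$-edge-connected graph $J$, possibly a single vertex,
by adding loops at vertices of $J$ and attaching new vertices of degree $1$, the {\it leaves}.
We then view the edges in $\delta(Y)$ as terminals.
The foot of such an edge is its end in $Y$ if this end lies in $J$, and the neighbor in $J$ of this end otherwise.
Applying (\ref{econn}) to a set $Z\subseteq V(J)$ together with its leaves shows that (\ref{ecut}) holds whenever $Z$ spans an edge.

Every terminal $x$ of a bunch that is reached by a closed trail $T$ in $J$ is near $T$.
This is clear if its foot lies on $T$.
Otherwise, $Z_x$ is a light segment together with its leaves,
and $\delta(Z_x)$ consists of two edges to $T$ and at most $h-1$ terminals.
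For $k=3$, this is the third alternative. For $k\geq 4$, we have $h+1<k$, and (\ref{econn}) yields the second alternative.

The theorem will follow from part (i) of the next lemma. Part (ii) is needed for the induction.

\begin{lemma}\label{lmain}
Let $K\subseteq V(H)\setminus W$.
\begin{enumerate}[(i)]
\item The set $I(K)\cup X$ is tileable for some $X\subseteq\delta(K)$.
\item Suppose that $k=3$, $H[K]$ is connected, $I(K)\neq\emptyset$, and $|\delta(K)|=3$. Let $X\subseteq\delta(K)$, and let $D=I(K)\cup X$.
\begin{enumerate}[(a)]
\item If $|D|\equiv 0$ {\rm mod} $4$, then $D$ is tileable.
\item If $|D|\equiv 1$ {\rm mod} $4$, $|X|\leq 1$, and $f\in\delta(K)\setminus X$,
then $D\setminus\{g\}$ is tileable for some $g$ in $D$ that is adjacent to $f$ in $G$.
\end{enumerate}
\end{enumerate}
\end{lemma}
{\it Proof:} We prove both parts together by induction on $|K|$.
If $I(K)=\emptyset$, then (i) holds with $X=\emptyset$.
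If $H[K]$ is disconnected, then (i) follows by applying it to the components.
So we may assume that $H[K]$ is connected and $I(K)\neq\emptyset$.

\medskip

\noindent {\bf Claim} {\it Let $Y\subseteq K$ be such that $H[Y]$ is connected, let $T$ be a closed trail in $H[Y]$,
and let $A\subseteq\delta(Y)$ be a set of edges near $T$.
For $X\subseteq A$, let $c(X)$ be the number of edges $x$ in $A$ with no end on $T$ for which $x\in X$ or $I(Z_x)\neq\emptyset$.

There is a set $X_0\subseteq\delta(Y)\setminus A$ with the following property.
Let $X\subseteq A$, let $D=I(Y)\cup X_0\cup X$, and let $r\geq 0$ be such that $s$ divides $|D|+r$ and $c(X)+r\leq k$.
Then $D$ is $e$-tileable for every $e$ in $X$ that has an end on $T$, and $D$ is tileable if $r=0$.}

\medskip

\noindent {\it Proof of the claim:} Let $Y'$ arise from $Y$ by removing $V(T)$ and all sets $Z_x$ with $x\in A$.
By induction, $I(Y')\cup X'$ is tileable for some $X'\subseteq\delta(Y')$. Let $X_0=X'\cap\delta(Y)$.
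Given $X$, we remove $I(Y')\cup X'$ from $D$, and treat the sets $Z_x$ as follows, starting with $R=\emptyset$.

If $x\in X$ and $Z_x$ is a single vertex without loops, then we move $x$ into $R$.
By Lemma \ref{lclosure}, it is adjacent in $G$ to an edge between $Z_x$ and $T$.

If $x\in A$ and $I(Z_x)\neq\emptyset$, then $k=3$ and $\delta(Z_x)=\{x,f,f'\}$, where $f$ and $f'$ have an end on $T$.
By induction, (ii) holds for $Z_x$. Let $D_x=I(Z_x)\cup(X\cap\{x\})$.
If $|D_x|\not\equiv 1$ mod $4$, then the union of $D_x$ and a subset of $\{f,f'\}$ is tileable by (a), and we remove this union.
Otherwise, by (b), we remove a tileable set $D_x\setminus\{g\}$, where $g$ is adjacent to $f$, and move $g$ into $R$.

Let $F$ be what remains of $D$. Every edge in $F$ has an end on $T$,
and $F$ contains $I(V(T))$ as well as all edges of $X$ that have an end on $T$.
By Lemma \ref{lclosure}(i), the set $F$ is cyclic.
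Every element of $R$ has a neighbor in $F$, and $|R|\leq c(X)$. Now, Lemma \ref{lcut} implies the claim. $\Box$

\medskip

\noindent The {\it sides} of a bridge $e$ of $H[K]$ are the vertex sets of the two components of $H[K]-e$.
The bridge is {\it essential} if $I(Y)\neq\emptyset$ for both its sides $Y$. We consider two cases.

\medskip

\noindent {\bf Case 1} {\it $H[K]$ has no essential bridge.}

\medskip

\noindent Every bridge has a side that is a single vertex without loops, so $K$ is a bunch.
By (\ref{econn}) and Lemma \ref{lreach}(ii), there is a closed trail $T$ and a set $A\subseteq\delta(K)$ of $k$ edges near $T$.
Let $X_0$ be as in the claim for $Y=K$.
Since $|A|=s-1$, we can choose $X\subseteq A$ such that $s$ divides $|I(K)\cup X_0\cup X|$.
As $c(X)\leq|A|=k$, this set is tileable, which proves (i).

Now, assume the hypothesis of (ii). Let $\delta(K)=\{f,f',x\}$, where, for (b), the names are chosen such that $f$ is the given edge and $X\subseteq\{x\}$.
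By Lemma \ref{lthree}, some closed trail $T$ contains the feet of $f$ and $f'$ and reaches $x$.
We apply the claim with $Y=K$ and $A=\delta(K)$, which forces $X_0=\emptyset$.
Since $c(X)\leq 3$, statement (a) follows.

For (b), first suppose that $f$ has an end on $T$. Then $c(X\cup\{f\})\leq 1$, and the claim with $r=2$ shows that $D\cup\{f\}$ is $f$-tileable.
The part containing $f$ has order $2$, and its other element is the desired $g$.
Next, suppose that the end of $f$ in $K$ is a leaf $u$. Let $g$ be the edge between $u$ and the foot of $f$, and let $K'=K\setminus\{u\}$.
By Lemma \ref{lclosure}, $g$ is adjacent to $f$ in $G$.
If $I(K')=\emptyset$, then $|D|\leq 2$, and so $D=\{g\}$.
Otherwise, (\ref{econn}) implies $\delta(K')=\{g,f',x\}$,
and $D\setminus\{g\}=I(K')\cup X$ is tileable by (a) for $K'$. This proves (b).

\medskip

\noindent {\bf Case 2} {\it $H[K]$ has an essential bridge.}

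\medskip

\noindent By (\ref{econn}), each side of an essential bridge is incident with at least $k-1$ edges of $\delta(K)$.
So $|\delta(K)|\geq 4$, and only (i) has to be shown.

Let $Y$ be minimal among all sides of essential bridges, let $e$ be the corresponding bridge, and let $b$ be the end of $e$ in $Y$.
By the choice of $Y$, for every bridge of $H[Y]$, the side avoiding $b$ is a single vertex without loops.
Hence, $Y$ is a bunch whose graph $J$ contains $b$.
We apply Lemma \ref{lreach}(i) to the at least $k-1\geq h$ terminals other than $e$, all of which lie in $\delta(K)$.
This yields a closed trail $T$ through $b$ and edges $x_1,\ldots,x_h$ near $T$, where, for $k=3$, the foot of $x_2$ lies on $T$.
Let $X_0$ be as in the claim for $A=\{e,x_1,\ldots,x_h\}$, and let
$$D_j=I(Y)\cup X_0\cup\{x_1,\ldots,x_j\}\quad\mbox{for $0\leq j\leq h$.}$$
Note that $c(\{x_1,\ldots,x_j\})=c(\{e,x_1,\ldots,x_j\})\leq\max\{j,1\}$.
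Let $r$ in $\{0,\ldots,k\}$ be such that $s$ divides $|D_0|+1+r$.

If $r<h$, then, by the claim, $D_r\cup\{e\}$ and $D_{r+1}$ are both tileable.
By induction, $I(K\setminus Y)\cup X$ is tileable for some $X\subseteq\delta(K\setminus Y)$.
Adding $D_{r+1}$ if $e\in X$, and adding $D_r\cup\{e\}$ otherwise, proves (i).

Hence, we may assume that $r\geq h$. In this case,
\begin{equation}\label{eoffer}
\mbox{$D_j\cup\{e\}$ is $e$-tileable for every $j$ with $0\leq j\leq h$.}
\end{equation}
Indeed, unless $j=0$ and $r=k$, we have $\max\{j,1\}+(r-j)\leq k$, and the claim applies with $r-j$ in place of $r$.
If $j=0$ and $r=k$, then $D_0$ is tileable by the claim, and $e$ forms a part by itself.

Each of the two sides of an essential bridge contains a minimal side.
So there are two disjoint minimal sides $Y$ and $Y'$, with bridges $e$ and $e'$ and sets $D_j$ and $D'_j$,
and we may assume that (\ref{eoffer}) holds for both.
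If $e=e'$, then $K=Y\cup Y'$, and we let $F=\{e\}$.
Otherwise, let $U$ be the vertex set of a path in $H[K\setminus(Y\cup Y')]$ between the ends of $e$ and $e'$,
and let $K'=K\setminus(Y\cup Y'\cup U)$.
By induction, $I(K')\cup X'$ is tileable for some $X'\subseteq\delta(K')$.
Let $F$ consist of $e$, $e'$, the edges in $I(U)$, and the edges between $U$ and $K'$ that are not in $X'$.
By Lemma \ref{lclosure}(ii), the graph $G[F]$ has a spanning path $P$ from $e$ to $e'$, and this holds trivially if $e=e'$.

Since $2h\geq s-1$, there are $j$ and $j'$ in $\{0,\ldots,h\}$ such that $s$ divides $|D_j|+|F|+|D'_{j'}|$.
It remains to show that $D_j\cup F\cup D'_{j'}$ is tileable.
Let $Q$ and $Q'$ be the parts containing $e$ and $e'$ in the partitions given by (\ref{eoffer}).
List first $Q\setminus\{e\}$, then the vertices of $P$ in order, and then $Q'\setminus\{e'\}$, and cut this list into consecutive sets of order $s$.
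Since $|Q|,|Q'|\leq s$, the first set contains $Q$ and the last set contains $Q'$.
Therefore, all these sets are connected, which completes the proof. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{tmain}:} For $k=1$, the theorem follows from \cite{s,lv},
after removing a vertex that is not a cutvertex if the order is odd.
For $k=2$, it is proved in \cite{kkn}, and, for $k\geq 6$, it follows from \cite{kv}.

Let $k\in\{3,4,5\}$, and let $K=V(H)\setminus W$.
By Lemma \ref{lmain}(i), the set $I(K)\cup X$ is tileable for some $X\subseteq\delta(K)=\delta(W)$.
The remaining vertices of $G$ form the set $I(W)\cup(\delta(W)\setminus X)$, which is cyclic by Lemma \ref{lclosure}(i).
Cutting a spanning path of this set into paths of order $s$ leaves fewer than $s$ vertices uncovered. $\Box$

\section{Conclusion}

For $k\geq 3$, the vertices left uncovered in the proof of Theorem \ref{tmain} form a path.
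Hence, the partition of the edges into connected subgraphs with $k+1$ edges from \cite{jrp}
exists as soon as the line graph is $k$-connected.
For instance, the edges of a cyclically $4$-edge-connected cubic graph can be partitioned into connected subgraphs with five edges and at most one smaller one.

By Corollary \ref{cmain}, the following is the only case of (\ref{emain}) that remains open.

\begin{conjecture}
Every $5$-connected claw-free graph $G$ satisfies $\nu_6(G)=\lfloor n(G)/6\rfloor$.
\end{conjecture}
Our argument does not give this, because Lemma \ref{lcut} may produce a net
when a vertex of $R$ is assigned to the middle one of five consecutive vertices of $F$.
By \cite{kv}, a counterexample would have a vertex of degree $5$, and it would also refute the conjecture of Matthews and Sumner.

We do not know whether $4$-connectivity is necessary for paths of order $5$.
In the other direction, the result of \cite{jrp} for $4$-edge-connected graphs suggests that the connectivity need not grow with the order of the parts.
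The following statement is again a consequence of the conjecture of Matthews and Sumner, and Theorem \ref{tmain} proves it for $p\leq 5$.

\begin{conjecture}
For every positive integer $p$, every $4$-connected claw-free graph $G$ contains $\lfloor n(G)/p\rfloor$ disjoint connected subgraphs of order $p$.
\end{conjecture}

\end{document}
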